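\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
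\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\sA}{{}^\sigma\!A}

\title[Two exceptional abelian surfaces]{Two exceptional abelian surfaces with everywhere good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a real quadratic field of narrow class number one and discriminant $D\le 2000$. A theorem of Demb\'el\'e states that, outside five discriminants, a modular abelian surface of $\GL_2$-type over $F$ with everywhere good reduction comes from $\Q$ in one of two ways. He constructed exceptions for three of the five. We construct the missing surface for $D=1997$. We also show that the theorem omits a case: for $D=433$ there is such a surface of neither kind, whose Weil restriction is a simple fourfold with quaternionic multiplication. We give the corrected classification. Both constructions are unconditional, and prove the Eichler--Shimura conjecture for the corresponding Hilbert newforms.
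\end{abstract}

\maketitle

\section{\bf Introduction}

By Faltings~\cite{fal83}, a number field carries only finitely many abelian varieties of a given dimension with everywhere good reduction. By Fontaine~\cite{fon85}, the field $\Q$ carries none. Over real quadratic fields they do occur, and most known examples can be built from a variety defined over $\Q$. This suggests the following question.

\begin{quest}\label{q}
Let $F$ be a real quadratic field, with $\Gal(F/\Q)=\langle\sigma\rangle$. Which abelian surfaces over $F$ with everywhere good reduction come from $\Q$, and in what way?
\end{quest}

An abelian surface $A/F$ is of \emph{$\GL_2$-type} if $\End_F(A)\otimes\Q$ is a quadratic field. It is \emph{modular} if $L(A,s)$ is the product of the $L$-series of a Hilbert newform $f$ of weight $2$ and of its conjugate over that field. The Eichler--Shimura conjecture predicts conversely that each $f$ with quadratic coefficient field has a surface $A_f$. In level $(1)$ no Shimura curve is available, and the conjecture is open in general.

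Demb\'el\'e and Kumar~\cite{dk16} constructed many of these surfaces. Demb\'el\'e~\cite[Theorem 5.1]{dem} then addressed Question~\ref{q} for narrow class number one and discriminant $D\le2000$. His theorem states that (i) or (ii) below holds unless $D$ belongs to
$$\mathcal S=\{353,\ 421,\ 1321,\ 1597,\ 1997\}.$$
He found surfaces not isogenous to their conjugates for $D=353$, $421$ and $1597$, and left $1321$ and $1997$ open. We prove the following result (Theorems~\ref{thm:class}, \ref{thm:433} and~\ref{thm:1997}).

\begin{theorem}
Let $F$ be a real quadratic field of narrow class number one and discriminant $D\le 2000$. Consider the modular abelian surfaces $A/F$ of $\GL_2$-type with everywhere good reduction.
\begin{enumerate}[(a)]
\item If $D\notin\mathcal S$, every such $A$ satisfies one of the following:
\begin{enumerate}[(i)]
\item $A\times\sA$ is isogenous to the base change of a fourfold of $\GL_2$-type over $\Q$;
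\item $A$ is isogenous to the base change of a surface $B/\Q$ with $\End_\Q(B)=\Z$;
\item $\Res_{F/\Q}A$ is simple, and its endomorphism algebra is an indefinite quaternion division algebra over $\Q$.
\end{enumerate}
\item For $D=433$, there is such an $A$, with $\End_{\Qbar}(A)=\Z[\sqrt3]$, which satisfies neither (i) nor (ii). It satisfies (iii), with the quaternion algebra of discriminant~$6$.
\item For $D=1997$, there is such an $A$, with $\End_{\Qbar}(A)=\Z[\sqrt2]$, which is not isogenous to $\sA$, even over $\Qbar$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) are the main results. Part (a) follows quickly from the table of newforms in~\cite{dem}. Part (c) settles one of the two open discriminants. Part (b) shows that \cite[Theorem 5.1]{dem} is false as stated, as is the descent statement from~\cite{cd17} used in its proof. The newform for $D=433$ is listed in \cite[Table 1]{dk16}, but to our knowledge no surface had been attached to it. We do not settle $D=1321$, and we do not decide whether (iii) occurs for other $D\le2000$.

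Fourfolds with quaternionic multiplication that imitate abelian surfaces appear in~\cite{bcgp}, and related Weil restrictions are studied in~\cite{ffg}. What is new in (b) is that the surface has no bad reduction. An everywhere good surface over $\Q(\sqrt{61})$ with multiplication by $\Q(\sqrt3)$, which falls under (i), is computed in~\cite{msv}.

We use no equations of curves. Each surface is specified by the values that Hilbert modular forms take on it, and its reduction is read off from those values. The computations in the two constructions can be checked by hand.

Section~\ref{sec:rings} describes the rings of modular forms that we need, over $\Z$. Section~\ref{sec:inv} interprets their generators as invariants of abelian surfaces, and Section~\ref{sec:crit} derives a criterion for everywhere good reduction. Part (a) is proved in Section~\ref{sec:class}. The two surfaces are constructed in Sections~\ref{sec:433} and~\ref{sec:1997}.

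\section{\bf Hilbert modular forms for $\Q(\sqrt2)$ and $\Q(\sqrt3)$}\label{sec:rings}

Let $d\in\{2,3\}$, $K=\Q(\sqrt d)$ and $\CO=\Z[\sqrt d]$. Write $\tau$ for the conjugation of $K$, and $\gl$ for the prime above $2$. We consider forms of parallel weight for $\Gamma=\SL_2(\CO)$ acting on $\HH^2$; see~\cite{vdg} for background. There is one cusp. Put
$$q=e^{\pi i(z_1+z_2)},\qquad \zeta=e^{\pi i(z_1-z_2)/\sqrt d}.$$
The nonconstant terms of a Fourier expansion are multiples of $q^n\zeta^m$ with $|m|<n\sqrt d$. To such a term we attach the element $m+n\sqrt d$ and the ideal $\gn$ that it generates.

Let $S_j=\sum\sigma_j(\gn)q^n\zeta^m$, where $\sigma_j(\gn)=\sum_{\ga\mid\gn}\N\ga^j$. The Eisenstein series of weights $2$ and $4$ are
\begin{align*}
G&=1+48S_1,& G_4&=1+\tfrac{480}{11}S_3&&(d=2),\\
G&=1+24S_1,& G_4&=1+\tfrac{240}{23}S_3&&(d=3).
\end{align*}
For $d=3$ all units have norm $1$, and there is also an Eisenstein series of weight $3$:
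$$E=1+36\sum\Big(\sum_{(\alpha)\mid\gn}\operatorname{sgn}(\N\alpha)\,\N\alpha^2\Big)q^n\zeta^m=1-36q(3\zeta+8+3\zeta^{-1})+O(q^2).$$
The constants can be checked by restricting to the diagonal.

Let $H$ be the group of operators on forms generated by the swap $z_1\leftrightarrow z_2$ and, if $d=3$, by $\eta:z\mapsto(\eta z_1,\eta^{-1}z_2)$, where $\eta=2+\sqrt3$. It has order $2$ for $d=2$ and order $4$ for $d=3$.

\begin{thm}\label{thm:ring}
There are forms
$$X=q(\zeta-2+\zeta^{-1})+O(q^2),\quad Y=q+O(q^2),\quad u=q(\zeta-\zeta^{-1})+O(q^2)$$
of weights $4$, $6$, $5$, and a form $v=q+O(q^2)$, all with integer coefficients, with the following properties.
\begin{enumerate}[(a)]
\item The $H$-invariant forms of even weight with integer coefficients make up the ring $\Z[G,X,Y]$.
\item If $d=2$, then $v$ has weight $9$, and the ring of all forms is generated by $G,X,Y,u,v$, with relations
$$u^2=X(GX+4Y),\qquad v^2=YR,$$
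where $R=G^3Y+4G^2X^2-288GXY-1024X^3-1728Y^2$.
\item If $d=3$, then $v$ has weight $6$, and the ring of all forms is generated by $G,X,Y,u,v,E$, with relations
$$u^2=X(GX+4Y),\qquad v^2=Y^2-4X^3,\qquad E^2=G^3-432(GX+4Y).$$
The swap negates $u$ and fixes the other generators.
\end{enumerate}
\end{thm}

\begin{proof}
For $d=2$, part (a) is due to Nagaoka~\cite{nag} and part (b) to M\"uller~\cite{mul}. The forms $u$ and $v$ are integral because their squares are.

For $d=3$, the structure over $\C$ goes back to Gundlach~\cite{gun}. We need the exact constants and the integrality, so we give a proof, starting with his method of restriction to the diagonal. Measure curves on $\Gamma\backslash\HH^2$ by the form $\frac1{4\pi}\sum_j y_j^{-2}dx_j\wedge dy_j$. The divisor of a nonzero form of weight $k$ then has volume $k\zeta_K(-1)=k/6$; see~\cite{vdg}.

\emph{Step 1: the invariant forms.}
Let $T$ be the image of the diagonal. A matrix in $\GL_2(\CO)$ that preserves the diagonal is a unit of $\CO$ times a matrix in $\GL_2(\Z)$, so its determinant is not $\eta$. Hence $T\ne\eta T$. Likewise the stabiliser of the diagonal in $\Gamma$ is $\SL_2(\Z)$, so both curves have volume $1/6$.

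Put $X=\frac{23}{1152}(G^2-G_4)$. It is $H$-invariant and has the stated expansion. It vanishes on $T$, since $\SL_2(\Z)$ has no cusp form of weight $8$. By symmetry the order of vanishing is even. Comparing volumes gives $\dv X=2T+2\eta T$.

The restrictions of $G$ and $E$ to $T$ generate the modular forms on $\SL_2(\Z)$. So any $H$-invariant form, minus a suitable polynomial in $G$ and $E$, vanishes on $T$ and is therefore divisible by $X$. By induction on the weight, the ring of invariant forms is $\C[G,E,X]$. It has dimension $3$, so it is a polynomial ring.

\emph{Step 2: the form $u$.}
Put
$$U=(G^3-E^2)/432=q(\zeta+2+\zeta^{-1})+O(q^2),\qquad Y=(U-GX)/4.$$
Let $T'$ be the image of $t\mapsto(t+\beta,t+\tau\beta)$, where $\beta=(1+\sqrt3)/2$. Conjugating $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)\in\SL_2(\Q)$ by the translation by $\beta$ gives
$$\begin{pmatrix}a+c\beta& b-c/2+(e-a-c)\beta\\ c&e-c\beta\end{pmatrix}.$$
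This is integral exactly when the original matrix lies in $\Gamma_0(2)$. Matrices of determinant $1$ in $\sqrt3\,\GL_2(\Q)$ are never integral at $3$. So $T'$ has stabiliser $\Gamma_0(2)$ and volume $1/2$.

On $T'$ we have $q=-e^{2\pi it}$ and $\zeta=-1$, so that $G=1+48e^{2\pi it}+\cdots$ and $E=1+72e^{2\pi it}+\cdots$. Forms of weight $4$ or $6$ on $\Gamma_0(2)$ are determined by their first two coefficients. Hence $G$ and $E$ restrict to the square and the cube of the weight $2$ form $1+24e^{2\pi it}+\cdots$, and $U$ vanishes on $T'$. The order is even, since $T'$ is the mirror of $z\mapsto(z_2+\sqrt3,z_1-\sqrt3)$. Comparing volumes gives $\dv U=2T'$.

Thus $XU$ has a holomorphic square root $u=q(\zeta-\zeta^{-1})+\cdots$, of weight $5$ with a quadratic character. Its leading exponents are integers, so the character is trivial on translations. As $\CO$ is Euclidean, the conjugates of translations generate $\Gamma$, and the character is trivial. The swap negates $u$. So does $\eta$, because $\eta(-1+\sqrt3)=1+\sqrt3$.

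\emph{Step 3: the form $v$.}
As in~\cite{ai}, let $J$ be the determinant with rows $(kf,\partial_1f,\partial_2f)$, where $f$ runs over $G,E,X$ and $k$ is its weight. It is a nonzero form of weight $11$, with rational coefficients up to a scalar. It is fixed by $\eta$ and negated by the swap, so it vanishes on $T$, $\eta T$ and $T'$. Hence $v=J/u$ is a holomorphic form of weight $6$, fixed by the swap and negated by $\eta$.

These symmetries force $v=cq+O(q^2)$. If $c$ were $0$, then $v$ would vanish on $T$ and be divisible by $X$. The cusp form $v/X$ of weight $2$ would again be divisible by $X$, which is absurd. So we may rescale $v$ to make $c=1$.

The invariant forms of even weight are the polynomials in $G,X,Y$, and
\begin{equation}\label{eq:lead}
G^aX^bY^c=q^{b+c}(\zeta-2+\zeta^{-1})^b+O(q^{b+c+1}).
\end{equation}
The form $Y^2-v^2$ is invariant, has weight $12$ and is $O(q^3)$. So it is a multiple of $X^3$. Since $\eta\sqrt3=3+2\sqrt3$, the coefficient of $q^2\zeta^3$ is $1$ in $Y$ and $-1$ in $v$. Comparing coefficients of $q^3\zeta^3$ gives $Y^2-v^2=4X^3$.

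The forms $u,v,uv$ realise the three nontrivial characters of $H$, and their squares are squarefree in $\C[G,E,X]$. Suppose that a form $f$ has the same character as one of them, say $g$. Then $f/g$ is a rational function of $G,E,X$, and $(f/g)^2g^2$ is a polynomial. So $f/g$ is a polynomial. This proves (c).

\emph{Step 4: integrality.}
We have $24X=23S_1-5S_3+276S_1^2$. The right side is divisible by $3$, since $\sigma_1\equiv\sigma_3\pmod 3$. Write $\gn=\gl^k\gm$ with $\gm$ odd. Modulo $8$, the coefficient attached to $\gn$ is
$$-\sigma_1(\gn)+3\sigma_3(\gn)+4\sigma_1(\gn/2)\equiv\begin{cases}2\sigma_1(\gm)&\text{if }k=0,\\0&\text{if }k\ge1,\end{cases}$$
where $\sigma_1(\gn/2)=0$ for $k<2$. If $k=0$, then $\N\gm=3n^2-m^2\equiv3\pmod4$, and pairing $\ga$ with $\gm/\ga$ shows that $4\mid\sigma_1(\gm)$. So $X$ is integral.

The forms $(Y+v)/2$ and $(Y-v)/2$ are exchanged by $\eta$, so they have the same set of coefficients. These are rational with bounded denominators, and the product of the two forms is $X^3$. By Gauss's lemma both are integral. Hence so are $Y$ and $v$, and then $u$. Finally, (a) follows from \eqref{eq:lead} by removing leading terms one at a time.
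\end{proof}

\section{\bf Invariants of abelian surfaces}\label{sec:inv}

Let $\mathcal M$ be the Deligne--Pappas stack over $\Z$ of abelian surfaces with an action of $\CO$ and a $\mathfrak d^{-1}$-polarisation, where $\mathfrak d=(2\sqrt d)$. We call its objects \emph{$\CO$-surfaces}. Their isomorphisms respect both structures. The complex $\CO$-surfaces are the tori $\C^2/(\CO z+\CO)$ with $z\in\Gamma\backslash\HH^2$.

We use the following standard facts from \cite{rap,dp,chai}.
\begin{itemize}
\item The stack $\mathcal M$ is smooth over $\Z[1/6]$.
\item Forms of weight $k$ with integer coefficients are the sections over $\mathcal M$ of the $k$th power of the Hodge line bundle. The $q$-expansion principle also holds modulo every prime.
\item Some positive power of that bundle is generated by global sections.
\item An $\CO$-surface over $\Qbar_p$ with bad reduction is a specialisation of the Tate object.
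\end{itemize}

Let $V$ be the affine scheme over $\Z$ defined by the relations in Theorem~\ref{thm:ring}, and let $V^\circ$ be the complement of $X=Y=0$. An $\CO$-surface $A$ with a nonzero invariant $2$-form $\omega$ gives a point $P(A,\omega)$ of $V$. Replacing $\omega$ by $c^{-1}\omega$ \emph{scales} the coordinates of weight $k$ by $c^k$.

By the theorem of Baily and Borel, $V^\circ(\C)=\Gamma\backslash(\HH^2\times\C^\times)$. So over an algebraically closed field of characteristic $0$, the points of $V^\circ$ classify the pairs $(A,\omega)$. We call a point \emph{elliptic} if $A$ has an automorphism other than $\pm1$.

\begin{lem}\label{lem:red}
Let $(A,\omega)$ be defined over $\Qbar_p$, with $P=P(A,\omega)\in V^\circ(\Zbar_p)$. Then $A$ has good reduction, and $\omega$ reduces to a nonzero form. If $p\le3$ and $G(P)$ is a unit, the reduction is ordinary.
\end{lem}

\begin{proof}
Call an integral point of $V$ \emph{primitive} if one of $G,X,Y$ is a unit there. A scaling that relates two primitive points is a scaling by a unit.

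Suppose that $A$ has bad reduction. For the canonical form on the Tate object, the coordinates are given by the Fourier expansions. So $G$ is a unit, while $X$ and $Y$ are not. This point is primitive, hence a unit scaling of $P$, which contradicts $P\in V^\circ(\Zbar_p)$.

Now let $\omega_0$ generate the $2$-forms on the smooth model. The group $H$ acts on $\mathcal M$: the swap composes the $\CO$-structure with $\tau$, and $\eta$ multiplies the polarisation by a totally positive unit. Choose an integral form of positive even weight that is nonzero at the reductions of all $H$-translates of $A$. The product of its $H$-translates is a unit at $(A,\omega_0)$, and lies in $\Z[G,X,Y]$ by Theorem~\ref{thm:ring}(a). So $P(A,\omega_0)$ is primitive, and $\omega/\omega_0$ is a unit.

Finally, $G\equiv1\pmod 6$. So $G$ reduces to the Hasse invariant modulo $3$, and to its square modulo $2$.
\end{proof}

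\begin{lem}\label{lem:ell}
If $d=3$, every elliptic point satisfies $u=0$ or $v=E=0$. If $d=2$, then at every elliptic point $(G,X,Y)$ is a scaling of one of
$$(16,1,0),\quad(24,3,-2),\quad(0,0,1),\quad(12,0,1),\quad(0,1,0),\quad(8,-1,2).$$
\end{lem}

\begin{proof}
If an extra automorphism moves $\omega$, then $P$ is fixed by a scaling $c\ne1$. If it fixes $\omega$, then $P$ has a nontrivial stabiliser in $\Gamma/\{\pm1\}$. This stabiliser contains no reflections, so $P$ is a singular point of $V$. When $u\ne0$ we have $X\neq0$. The weights $5$ and $4$ are coprime, so $P$ must then be singular.

Let $d=3$ and $u\ne0$. Then $v=0$, and $P$ is a singular zero of $Y^2-4X^3\in\C[G,E,X]$. In particular $Y\ne0$, and differentiating with respect to $E$ gives $E=0$.

Let $d=2$, and note that $R$ is the discriminant of $16W^3+GW^2+4XW-Y$. If $u\ne0$, then $P$ is a singular zero of $YR$. So either $Y=R=0$, or the cubic has a triple root. This gives the first two triples.

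If $u=0$ and $v\neq0$, then $Y\ne0$ and $P$ is nonsingular. The scaling satisfies $c^6=c^9=1$, so $G=X=0$. This is the third triple.

If $u=v=0$, there are two possibilities. Either $X=0$ and $YR=Y^2(G^3-1728Y)$, or $GX=-4Y$ and $16YR=GX^2(G^2+64X)^2$. These give the last three triples.
\end{proof}

\begin{lem}\label{lem:cubic}
Let $(A,\omega)$ be defined over a number field, and evaluate the polynomial
$$\Phi(W)=\begin{cases}16W^3+GW^2+4XW-Y&(d=2),\\ W^3-3GW-2E&(d=3)\end{cases}$$
at $P(A,\omega)$. If it is separable, its roots are in Galois-equivariant bijection with the nonzero points of $A[\gl]$.
\end{lem}

\begin{proof}
It suffices to find a form $W$ on $\Gamma_0(\gl)$, with rational coefficients, whose three $\Gamma$-translates are the roots of $\Phi$.

For $d=2$, let $\varpi=2+\sqrt2$ and $W=(G(z)-4G(\varpi z))/48=-\frac1{16}+O(q)$. The other two translates are
$$\frac1{48}\Big(G(z)-G\Big(\frac{z+j}{\varpi}\Big)\Big)=-(-1)^jq^{1/2}-2q(\zeta+2+\zeta^{-1})+O(q^{3/2}),\qquad j=0,1.$$
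By Theorem~\ref{thm:ring}, the leading terms identify the elementary symmetric functions of the three as $-G/16$, $X/4$ and $Y/16$.

For $d=3$, the field of twelfth roots of unity is unramified over $K$ at all finite places. So the theta series of its ring of integers, for the totally positive quadratic form $\frac{1+\sqrt3}{2\sqrt3}\,y\bar y$, has weight $1$ and trivial character on $\Gamma_0(\gl)$. Let $W$ be twice this series. By Theorem~\ref{thm:ring}, the spaces of forms on $\Gamma$ of weights $1,2,3$ are $0$, $\C G$ and $\C E$. Hence the three translates of $W$ sum to $0$. The two other than $W$ are exchanged by $z\mapsto z+1$, so the constant terms are $2,-1,-1$. This determines $\Phi$.
\end{proof}

\section{\bf A criterion for everywhere good reduction}\label{sec:crit}

From here on, $F$ is a real quadratic field of narrow class number one. In particular, it has no nontrivial solvable extension that is unramified at all finite places.

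\begin{prop}\label{prop:crit}
Let $P\in V(\CO_F)$. Suppose that
\begin{enumerate}[(1)]
\item $X(P)$ and $Y(P)$ are coprime;
\item $G(P)$ is prime to $6$;
\item for every prime $p$ and every embedding $F\to\Qbar_p$, no elliptic point of $V(\Zbar_p)$ has the same reduction as $P$.
\end{enumerate}
Then $P=P(A,\omega)$ for a pair defined over $F$, where $A$ has everywhere good reduction and is ordinary above $2$.
\end{prop}

\begin{proof}
The point $P$ defines a pair $(A,\omega)$ over $\Qbar$ that is isomorphic to all its conjugates over $F$. By (3), the automorphism group of $A$ is $\{\pm1\}$. The isomorphisms from the conjugates of $A$ to $A$ therefore form a central extension
$$1\to\{\pm1\}\to\mathcal G\to\Gal(\Qbar/F)\to1.$$
Its continuous splittings correspond to the models of $(A,\omega)$ over $F$. We first show that it splits locally.

Let $\gp$ be a prime above $p$. By (1) and Lemma~\ref{lem:red}, $A$ has a good reduction $\bar A$. We claim that every automorphism $\alpha$ of $\bar A$ extends to some lift of $\bar A$ to characteristic $0$. If $p\le3$, then $\bar A$ is ordinary by (2), and we take the canonical lift. Let $p\ge5$. The automorphism $\alpha$ is a root of unity of degree at most $2$ over $K$, so its order divides $24$ and is prime to $p$. Its fixed locus in the smooth deformation space is therefore smooth over the Witt vectors, and this gives a lift.

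If $\alpha\ne\pm1$, the lift yields an elliptic point with the same reduction as $P$. So (3) shows that the automorphism group of $\bar A$ is $\{\pm1\}$.

Let $\mathcal I\subset\mathcal G_\gp$ be the preimages in $\mathcal G$ of the inertia and decomposition groups. The action of $\mathcal I$ on $\bar A$ is a retraction $\mathcal I\to\{\pm1\}$. Its kernel is normal in $\mathcal G_\gp$, and splits the extension over inertia. The unramified quotient $\widehat\Z$ is free, so this splitting extends to the decomposition group. For the resulting model over $F_\gp$, inertia acts trivially on $\bar A$, hence on the prime-to-$p$ torsion. So that model has good reduction.

At a real place, a lift of complex conjugation acts antilinearly on each of the two eigenlines of $\sqrt d$ in $\operatorname{Lie}A$. The square of an antilinear automorphism of a complex line is positive. So the lift has order $2$.

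The class of $\mathcal G$ in $\operatorname{Br}(F)[2]$ is thus locally trivial, hence trivial, and we obtain a model over $F$. At each $\gp$, its twist by some quadratic character $\psi_\gp$ has good reduction, and we may take $\psi_\gp=1$ for almost all $\gp$. The id\`ele class group of $F$ is the quotient of $\R_{>0}^2\times\prod\CO_{F,\gp}^\times$ by the totally positive units, and these units are squares. So some global quadratic character agrees with every $\psi_\gp$ on inertia. Twisting by it gives the required surface.
\end{proof}

\begin{lem}\label{lem:props}
Let $A$ be as in Proposition~\ref{prop:crit}.
\begin{enumerate}[(a)]
\item Either $\End_{\Qbar}(A)=\CO$, or $A$ is isogenous over $F$ to the square of an elliptic curve.
\item Suppose that $\Phi$ has Galois group $S_3$ over $F$, and let $M/F$ be the quadratic extension in its splitting field. If $M$ is not CM, or if some prime above $2$ does not split in $M$, then $A$ is attached to a Hilbert newform of weight $2$ and level $(1)$.
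\end{enumerate}
\end{lem}

\begin{proof}
(a) The field of definition of the endomorphisms is unramified over $F$ at all finite places, by good reduction. It is solvable over $F$, as for any abelian surface~\cite{fkrs}. So it equals $F$. As $F$ is real, $\End_F(A)\otimes\Q$ acts faithfully on the plane $H_1(A(\C),\Q)^+$. It contains $K$, so it is $K$ or $\mathrm M_2(\Q)$.

(b) We use the following case of Allen's theorem~\cite{allen}. Let $\rho$ be a finitely ramified two-dimensional $2$-adic representation of the Galois group of a totally real field. Assume that $\det\rho$ is cyclotomic, and that $\rho$ has an unramified quotient of rank one at each prime above $2$. Assume that $\bar\rho$ is absolutely irreducible and dihedral. If its quadratic extension is CM, assume that some prime above $2$ does not split there. Then $\rho$ comes from a Hilbert newform of weight $2$.

By Proposition~\ref{prop:crit} and Lemma~\ref{lem:cubic}, this applies to the $\gl$-adic Tate module of $A$. Comparing Frobenius traces, the newform accounts for all the Tate modules of $A$. By local-global compatibility~\cite{tay}, its level is $(1)$.
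\end{proof}

\section{\bf Abelian surfaces with everywhere good reduction}\label{sec:class}

Recall that
\begin{equation}\label{eq:res}
\End_\Q(\Res_{F/\Q}A)=\End_F(A)\oplus\Hom_F(\sA,A),
\end{equation}
and that the square of an element $\mu$ of the second summand is $\mu\circ{}^\sigma\!\mu$.

\begin{thm}\label{thm:class}
Suppose that $D\le2000$ and $D\notin\mathcal S$. Then every modular abelian surface $A/F$ of $\GL_2$-type with everywhere good reduction satisfies (i), (ii) or (iii).
\end{thm}

\begin{proof}
Let $f$ be the newform of $A$, and let $K_f$ be its real quadratic coefficient field, with conjugation $\tau$. By the computation in \cite[Table 1]{dem}, either ${}^\sigma\!f=f$ or ${}^\sigma\!f=f^\tau$.

In the first case, $f$ is the base change of a classical newform of level $D$ with quadratic character. Shimura's fourfold for that form gives (i), as in~\cite{dem}.

In the second case, Faltings's isogeny theorem gives a $\tau$-semilinear isogeny $\mu:\sA\to A$. Its square $m\in K_f^\times$ commutes with $\mu$, so it is rational. By \eqref{eq:res}, the endomorphism algebra of $\Res_{F/\Q}A$ is the quaternion algebra $(K_f,m)$. It is indefinite because $K_f$ is real. If it is split, then $\Res_{F/\Q}A\sim B^2$ with $\End_\Q(B)=\Z$, and (ii) holds. Otherwise (iii) holds.
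\end{proof}

\section{\bf The abelian surface for the discriminant $D=433$}\label{sec:433}

\subsection{The point}
Let $F=\Q(\sqrt{433})$, which has narrow class number one, and take $d=3$. The relations in Theorem~\ref{thm:ring}(c) are satisfied by
$$P:\qquad(G,X,Y,u,v,E)=(1,\,-1,\,0,\,1,\,2,\,\sqrt{433}).$$

\subsection{The field of $\gl$-torsion}

\begin{lem}\label{lem:433}
The polynomial $\Phi=W^3-3W-2\sqrt{433}$ has Galois group $S_3$ over $F$, and $M=F(i)$.
\end{lem}

\begin{proof}
Its discriminant is $-216^2$, so it has only one real root. Suppose that this root $W$ lies in $F$. Then $-\sigma(W)$ is also a real root, so $W=n\sqrt{433}$ with $n\in\Z$. This gives $433n^3-3n=2$, which is impossible.
\end{proof}

\subsection{The surface}

\begin{thm}\label{thm:433}
There is an abelian surface $A/F$ with invariants $P$ such that:
\begin{enumerate}[(a)]
\item $A$ has everywhere good reduction;
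\item $\End_{\Qbar}(A)=\End_F(A)=\Z[\sqrt3]$;
\item $A$ is modular, of level $(1)$;
\item $\End_\Q(\Res_{F/\Q}A)\otimes\Q$ is the division algebra $(3,-1)_\Q$, and $A$ satisfies neither (i) nor (ii).
\end{enumerate}
\end{thm}

\begin{proof}
(a) The values $G(P)$, $X(P)$ and $u(P)$ are units, and $v(P)$ is prime to $E(P)$. By Lemma~\ref{lem:ell}, Proposition~\ref{prop:crit} applies.

(b) Suppose not. By Lemma~\ref{lem:props}(a), $A$ is isogenous to the square of an elliptic curve. The prime $2$ splits in $F$, so $A$ has an ordinary reduction $\bar A$ over $\F_2$. Its Frobenius $\pi$ satisfies $\pi^2\pm\pi+2=0$. Hence $\CO[\pi]$ is the maximal order of $L=\Q(\sqrt3,\sqrt{-7})$.

View the canonical lift $\tilde A$ of $\bar A$ over $\C$. The endomorphism $\pi$ acts on its Lie algebra by a scalar, and its lattice is a fractional ideal $\ga$ of $L$. The lattice $\CO\pi+\CO$ belongs to a point of the diagonal. Both lattices carry a $\mathfrak d^{-1}$-polarisation, so $\N_{L/K}\ga$ is principal in the narrow sense.

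The quadratic subfields of $L$ have class numbers $1$, $1$ and $4$, and neither $\eta$ nor $-\eta$ is a square in $L$. So the class number formula for biquadratic fields gives $h_L=2$. A prime of $L$ above $2$ has relative norm $(1+\sqrt3)$, which is not narrowly principal. Hence the norm is injective on the class group of $L$, and $\ga$ is principal.

The polarisation is unique up to a power of $\eta$, so $\tilde A$ lies on $T\cup\eta T$. Then $X$ vanishes at $\tilde A$, hence at $\bar A$. This contradicts $X(P)=-1$.

(c) The primes above $2$ ramify in $F(i)$. Apply Lemmas~\ref{lem:433} and~\ref{lem:props}(b).

(d) Let $A^\tau$ be $A$ with its $\CO$-structure composed with $\tau$. Over $\C$, passing from $A$ to $A^\tau$ exchanges $z_1$ and $z_2$. It also exchanges the coordinates of $\C^2$, and so negates the standard $2$-form. A form $f$ of weight $k$ is therefore sent to $(-1)^kf(z_2,z_1)$. By Theorem~\ref{thm:ring}(c), this negates $E$ and fixes $G,X,Y,u,v$. Hence
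$$P(A^\tau,\omega)=\sigma(P)=P(\sA,{}^\sigma\!\omega).$$
So there is an isomorphism $\mu:(\sA,{}^\sigma\!\omega)\to(A^\tau,\omega)$ over $\Qbar$, unique up to sign. The Galois group of $F$ acts on $\pm\mu$ by a character that is unramified at all finite places. Thus $\mu$ is defined over $F$. Moreover $m=\mu\circ{}^\sigma\!\mu$ is an automorphism of the $\CO$-surface $A$, so $m=\pm1$.

To find the sign, reduce modulo $(\sqrt{433})$. Since $\sigma$ acts trivially on the residue field, $A$ and $\sA$ have the same reduction. Both $\mu$ and ${}^\sigma\!\mu$ reduce to the same endomorphism $\bar\mu$ of it, so $\bar\mu^2=m$.

Consider the action of $\bar\mu$ on the two-dimensional Lie algebra. It fixes the reduction of $\omega$, which is nonzero by Lemma~\ref{lem:red}, so its determinant is $1$. It anticommutes with the invertible operator $\sqrt3$, so its trace is $0$. Hence its square is $-1$, and $m=-1$.

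By \eqref{eq:res}, the endomorphism algebra of $\Res_{F/\Q}A$ is $(3,-1)_\Q$, which ramifies at $2$ and $3$. So $\Res_{F/\Q}A$ is simple. If (ii) held, the surface $B$ would be a factor of it, which is impossible. If (i) held, the fourfold there would have a nonzero map to $\Res_{F/\Q}A$, and this map would be an isogeny. That too is impossible, since a quaternion algebra over $\Q$ contains no quartic field.
\end{proof}

\section{\bf The abelian surface for the discriminant $D=1997$}\label{sec:1997}

\subsection{The point}
Let $F=\Q(\sqrt{1997})$, which has narrow class number one, and take $d=2$. Put $w=\frac{1+\sqrt{1997}}2$, so that $w^2=w+499$. The primes $2$, $3$ and $5$ are inert in $F$. The unit $\epsilon=205w+4478$ has norm $-1$. Let
$$x=29w+630,\qquad\text{a root of}\quad x^2-1289x-67^2.$$
For the triple $(G,X,Y)=(x+12,\,x,\,9)$ we have $GX+4Y=(x+6)^2$ and
\begin{align*}
R&=4x^4-919x^3-1692x^2-27216x-124416\\
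&=4587534451282+102657411025\sqrt{1997}.
\end{align*}
The construction rests on two identities, which one checks by multiplying out:
\begin{equation}\label{eq:sq}
x=\epsilon\,(4w-91)^2,\qquad R=\epsilon\,(935w+10288)^2.
\end{equation}
Scaling the triple by $\sqrt\epsilon$ therefore gives a point $P\in V(\CO_F)$:
\begin{gather*}
G=\epsilon(x+12),\qquad X=\epsilon^2x,\qquad Y=9\epsilon^3,\\
u=\epsilon^3(4w-91)(x+6),\qquad v=3\epsilon^5(935w+10288).
\end{gather*}

\subsection{The search method}
This subsection is not used in the proofs. The cubic extension of $F$ cut out by $A_f[\sqrt2]$ is determined in \cite[Lemma 9.1]{dem}. For a surface with everywhere good reduction that is ordinary at $2$, a root of $\Phi$ generates the square of an ideal in this extension. The eigenvalues in \cite[Table 5]{dem} at primes above $2$, $3$, $7$ and $17$ single out its square class. The search thus reduces to listing short vectors in a lattice of rank $6$, and one of these gives $P$.

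\subsection{The field of $\gl$-torsion}
Let $\gp=(w+22)$ and $\sigma(\gp)=(23-w)$ be the primes above $7$. After rescaling $W$ by $\epsilon$, we have
$$\Phi=16W^3+(x+12)W^2+4xW-9.$$

\begin{lem}\label{lem:1997}
The polynomial $\Phi$ has Galois group $S_3$ over $F$, and $M=F(\sqrt\epsilon)$ is not CM. Frobenius has order $2$ at $\gp$ and order $3$ at $\sigma(\gp)$.
\end{lem}

\begin{proof}
Modulo $\gp$ we have $x\equiv6$ and $\Phi\equiv2(W-1)(W^2+3W+1)$, where the last factor is irreducible. Modulo $\sigma(\gp)$ we have $x\equiv2$ and $\Phi\equiv2W^3+W-2$, which has no root in $\F_7$. By \eqref{eq:sq}, the discriminant is $\epsilon$ times a square, and $\epsilon$ is positive at one real place.
\end{proof}

\subsection{The surfaces}

\begin{thm}\label{thm:1997}
There is an abelian surface $A/F$ with invariants $P$ such that:
\begin{enumerate}[(a)]
\item $A$ has everywhere good reduction;
\item $\End_{\Qbar}(A)=\End_F(A)=\Z[\sqrt2]$;
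\item $A$ is modular, and is attached to the newform of \cite[Table 5]{dem};
\item $A$ and $\sA$ are not isogenous over $\Qbar$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We have $\N(x)=-67^2$ and $\N(x+12)=7^2\cdot227$. This gives conditions (1) and (2) of Proposition~\ref{prop:crit}.

Suppose that (3) fails at a prime above $p$. The six triples of Lemma~\ref{lem:ell} are primitive. So modulo that prime, $(x+12,x,9)$ is a scaling of one of them.

If $p=2$, all six triples have $G\equiv0$, while $x+12$ is a unit. If $p=3$, our triple is $(x,x,0)$, and $G^2/X=x\notin\F_3$. The two triples with $Y\equiv0$ have $G^2/X\in\F_3$, so this is also impossible.

Let $p\ge5$. Then $Y\not\equiv0$, and four triples remain.
\begin{itemize}
\item For $(0,0,1)$ and $(12,0,1)$ we need $x\equiv0$. Then $G^3/Y\equiv192$, which is neither $0$ nor $1728$ modulo $p$.
\item For $(8,-1,2)$ we need $GX\equiv-4Y$ and $G^2\equiv-64X$. These give $x\equiv-6$ and $p=29$. But $\N(x+6)=17\cdot193$.
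\item For $(24,3,-2)$ we need $GX\equiv-36Y$ and $G^2\equiv192X$, that is,
$$x^2+12x+324\equiv x^2-168x+144\equiv0.$$
If $p\ne5$, these give $x\equiv-1$ and $p=313$. But $\N(x+1)=-7\cdot457$. If $p=5$, they contradict the fact that $x$ has minimal polynomial $x^2+x+1$ over $\F_5$.
\end{itemize}
So (3) holds, and Proposition~\ref{prop:crit} gives $A$.

(b) Let $a\in\CO$ be the trace of Frobenius over $K$ at the prime $(5)$. By Manin's congruence, $\N_{K/\Q}(a)$ is congruent modulo $5$ to the norm from $\F_{25}$ to $\F_5$ of the Hasse invariant. The form $G_4=G^2-\frac{576}{11}X$ has expansion $\equiv1\pmod5$, so the Hasse invariant is $G^2-X$. Its value at $P$ is $\epsilon^2(2x+3)$ modulo $5$, which has norm $2$.

Since $2$ is not a square modulo $5$, we get $a\notin\Z$. So $A$ is not isogenous over $F$ to the square of an elliptic curve, and Lemma~\ref{lem:props}(a) applies.

(c) By Lemmas~\ref{lem:1997} and~\ref{lem:props}(b), $A$ is attached to a newform of weight $2$ and level $(1)$. By (b), its coefficient field is $\Q(\sqrt2)$. By \cite[Table 1]{dem}, there are exactly two such Hecke constituents, and $\sigma$ exchanges them. Lemma~\ref{lem:1997} shows that the trace of $A$ is divisible by $\sqrt2$ at $\gp$ and not at $\sigma(\gp)$. This selects the form of \cite[Table 5]{dem}, whose eigenvalues at these primes are $2-\sqrt2$ and $-3$.

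(d) By Lemmas~\ref{lem:cubic} and~\ref{lem:1997}, the number of points of $A$ is even modulo $\gp$ and odd modulo $\sigma(\gp)$. So $A$ and $\sA$ are not isogenous over $F$. By (b), the space $\Hom_{\Qbar}(\sA,A)\otimes\Q$ has dimension at most $1$ over $K$. The Galois group of $F$ acts on it by a character of order at most $2$ that is unramified at all finite places. This character is trivial, so the space is zero.
\end{proof}

\begin{rem}
The eigenvalue at $(5)$ in \cite[Table 5]{dem} is $2\sqrt2-5$. Its norm is $17\equiv2\pmod5$, in agreement with the computation in (b), which does not use that table.
\end{rem}

\end{document}
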